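\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym,times,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}{}[thm]

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{ex:curve2}{Example \ref{ex:curve} (continued)}

\newcommand{\del}{\backslash}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}

\title[Representable matroids and their excluded minors]{Representable
  matroids and the abundance of their excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Mayhew, Newman, and Whittle conjectured that, over an infinite
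  field, the representable matroids on $n$ elements are vastly
  outnumbered by the $n$-element excluded minors for representability.
  We prove this for $\mathbb{R}$, for $\mathbb{C}$, and for every
  other field that has a large subfield in the sense of Pop.  Over any
  such field, there are $2^{(1/4+o(1))n^3}$ representable matroids and
  $2^{(1/2+o(1))n^3}$ excluded minors on $n$ elements.  The first
  estimate shows that the constant in Nelson's upper bound is the
  right one.  Our excluded minors come from hypergraphs that have too
  many hyperedges to be representable, but that each vertex splits
  into two representable halves.  The conjecture remains open for
  fields such as $\mathbb{Q}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, a \emph{class} of matroids is closed under isomorphism and
under minors.  An \emph{excluded minor} for a class $\cM$ is a matroid
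that is not in $\cM$ although all of its proper minors are.  We write
$m_n(\cM)$ for the number of $n$-element members of $\cM$, and
$x_n(\cM)$ for the number of $n$-element excluded minors, both counted
up to isomorphism.  Following Mayhew, Newman, and Whittle
\cite{fractal}, we call $\cM$ \emph{strongly fractal} if
$$\lim_{n\to\infty}\frac{x_n(\cM)}{m_n(\cM)+x_n(\cM)}=1.$$
For a field $K$, we let $\cR_K$ be the class of $K$-representable
matroids, and we let $\cR$ be the union of these classes over all
fields.

Lazarson \cite{lazarson} showed that $\cR_{\mathbb{R}}$ has infinitely
many excluded minors.  Mayhew, Newman, and Whittle \cite{real} proved
much more: if $K$ is infinite, then every matroid in $\cR_K$ is a
minor of an excluded minor for $\cR_K$.  That result led them to the
following conjecture \cite{fractal}.

\begin{conj}\label{conj:fractal}
  If $K$ is an infinite field, then $\cR_K$ is strongly fractal.
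\end{conj}

They showed that strongly fractal classes exist: for each $k\geq 3$,
the sparse paving matroids with at most $k$ circuit-hyperplanes form
one.  To our knowledge, Conjecture \ref{conj:fractal} has not been
verified for any field.  One difficulty is the need to control
$m_n(\cR_K)$.  Alon \cite{alon} gave estimates for real-representable
matroids that are sharp when the rank is small compared with $n$, and
Nelson \cite{nelson} proved that $m_n(\cR)\leq 2^{n^3/4}$ for
$n\geq 12$.  Nelson also made conjectures about typical representable
matroids, guided by the heuristic that each non-basis uses up one of
about $n^2/4$ parameters.

The fields that we treat were introduced by Pop \cite{pop}, who gives
several equivalent definitions.

\begin{dfn}\label{def:large}
  A field $K$ is \emph{large} if every finite system of polynomial
  equations and inequations over $K$ that has a solution in the
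  Laurent series field $K((\tau))$ has a solution in $K$.
\end{dfn}

Large fields are infinite.  They include all algebraically closed
fields, all real closed fields, the $p$-adic fields, all Laurent
series fields, and all infinite algebraic extensions of finite fields;
see \cite{pop,popsurvey}.

Our first main result, Theorem \ref{thm:members}, shows that if $K$
has a large subfield, then
$$m_n(\cR_K)=2^{(1/4+o(1))n^3}.$$
The same estimate holds for $m_n(\cR)$.  This confirms the count that
Nelson's heuristic predicts, though we do not address his structural
conjectures.  Our second main result, Theorem \ref{thm:excluded}, shows
that, for the same fields,
$$x_n(\cR_K)=2^{(1/2+o(1))n^3}.$$
Thus, Conjecture \ref{conj:fractal} holds for these fields, and in
particular for $\mathbb{R}$ and $\mathbb{C}$; indeed, the number of
excluded minors is roughly the square of the number of members.  We do
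not settle the conjecture for infinite fields that have no large
subfield, such as number fields and $\mathbb{F}_p(t)$.

The construction resembles one of Bonin and Chun
\cite[Section 2]{boninchun}, who studied the polymatroids that are
sums of $k$ matroid rank functions.  They obtain many excluded minors
from critical hypergraphs: the hyperedges impose more constraints than
$k$ colors can meet, yet every element is involved in enough of those
constraints that deleting or contracting it removes the obstruction.
They also use an observation of Lemos \cite{lemos}: if $M$ is a paving
matroid and $U$ is the uniform matroid of the same rank, then each
$2$-coloring of the cyclic hyperplanes of $M$ writes $r_M+r_U$ as the
sum of the rank functions of two relaxations of $M$.  In Section
\ref{sec:construction}, both ideas have analogues.  Each element $e$
colors the circuit-hyperplanes by whether they contain $e$, and the
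two resulting summands determine $M/e$ and $M\del e$.  The supply of
colors corresponds to the supply of about $n^2/4$ parameters in a
representation.  A matroid with nearly $n^2/2$ evenly spread
circuit-hyperplanes should exceed that supply, while both summands
should stay within it.  (The loss of circuit-hyperplanes in
single-element minors also underlies the examples in \cite{fractal}.)

Most of the work lies in proving that the summands are representable.
In Section \ref{sec:deform}, we reduce this to a linear independence
condition by deforming a configuration of points on a rational curve.
In Section \ref{sec:random}, we show that random hyperedges satisfy
that condition.  The arguments there adapt those of Odlyzko
\cite{odlyzko} for random $\pm1$ vectors, and those of Abbe, Shpilka,
and Wigderson \cite{asw} and of Baldi and Vershynin \cite{bv} for
their tensor powers.

For matroid terminology, see Oxley \cite{oxley}.  We write $[n]$ for
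$\{1,2,\ldots,n\}$, and $U_{r,E}$ for the uniform matroid of rank $r$
on $E$.  Logarithms have base $2$.

\section{A construction of excluded minors from
  hypergraphs}\label{sec:construction}

Let $E$ be an $n$-element set and let $r$ be an integer with
$2\leq r\leq n-2$.  We identify a hypergraph on $E$ with its set $\cA$
of hyperedges.  We call $\cA$ \emph{$r$-sparse} if
\begin{itemize}
\item[(H1)] each hyperedge has exactly $r$ elements, and
\item[(H2)] distinct hyperedges have at most $r-2$ elements in common.
\end{itemize}
It is well known (see \cite{knuth,oxley}) that such a hypergraph is
the set of circuit-hyperplanes of a sparse paving matroid $M(\cA)$ on
$E$, with rank function
\begin{equation}\label{eq:rank}
  r_{M(\cA)}(X)=
  \begin{cases}
    r-1, & \text{if } X\in\cA,\\
    \min\{|X|,r\}, & \text{otherwise.}
  \end{cases}
\end{equation}
The bases of $M(\cA)$ are the $r$-subsets of $E$ that are not in
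$\cA$, so different $r$-sparse hypergraphs give different matroids.

For $e\in E$, the \emph{halves} of $\cA$ at $e$ are the $r$-sparse
hypergraphs
$$\cA_e=\{A\in\cA\,:\,e\in A\}\qquad\text{and}\qquad
\cA^e=\{A\in\cA\,:\,e\notin A\}.$$ By equation (\ref{eq:rank}),
$$r_{M(\cA)}+r_{U_{r,E}}=r_{M(\cA_e)}+r_{M(\cA^e)},$$
which is one of the decompositions in \cite[Section 3]{boninchun}.
The next lemma plays the role of criticality.

\begin{lemma}\label{lem:halves}
  Let $\cA$ be $r$-sparse.  For each $e\in E$,
  $$M(\cA)/e=M(\cA_e)/e\qquad\text{and}\qquad
  M(\cA)\del e=M(\cA^e)\del e.$$ Thus, if a class $\cM$ contains
  $M(\cA_e)$ and $M(\cA^e)$ for all $e\in E$, then $M(\cA)$ is either
  in $\cM$ or an excluded minor for $\cM$.
\end{lemma}

\begin{proof}
  By equation (\ref{eq:rank}), the rank function of $M(\cA)$ agrees
  with that of $M(\cA_e)$ on the sets that contain $e$, and with that
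  of $M(\cA^e)$ on the sets that do not.
\end{proof}

\begin{example}\label{ex:vamos}
  Partition an eight-element set into four pairs, and let $\cA$
  consist of five of the six unions of two pairs.  Then $M(\cA)$ is
  the V\'amos matroid, which is not representable.  At each element,
  one half of $\cA$ has two hyperedges and the other has three, so no
  single-element minor retains more than three of the five
  constraints.
\end{example}

The next example is a multiplicative form of a construction of Graham
and Sloane \cite{gs}.  Its representation, by points on a nodal
rational curve, is classical.  For a matrix $X$ with $r$ rows whose
columns are indexed by $E$, and for an $r$-subset $B$ of $E$, we let
$p_B(X)$ be the determinant of the columns in $B$, taken in a fixed
linear order on $E$.

\begin{example}\label{ex:curve}
  Let $t_e$, for $e\in E$, be distinct nonzero elements of a field,
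  and let $c$ be a nonzero element of that field.  The $r$-subsets $B$
  with $\prod_{e\in B}t_e=c$ form an $r$-sparse hypergraph.  Let $P$
  be the matrix in which column $e$ is
  $$\bigl(c+(-t_e)^r,\ t_e,\ t_e^2,\ \ldots,\ t_e^{r-1}\bigr)^{\mathsf T}.$$
  Let $V_B$ be the Vandermonde determinant of the elements $t_e$ with
  $e\in B$, so $V_B\ne 0$.  Linearity in the first row gives
  \begin{equation}\label{eq:det}
    p_B(P)=V_B\cdot\Bigl(c-\prod_{e\in B}t_e\Bigr),
  \end{equation}
  so $P$ represents the matroid of this hypergraph.
\end{example}

The upper bounds in our main results come from Nelson's theorem
\cite{nelson}, which we state next.

\begin{thm}\label{thm:nelson}
  For $n\geq 12$, at most $2^{n^3/4}$ matroids on $[n]$ are
  representable.
\end{thm}

We now state our two main results.

\begin{thm}\label{thm:members}
  If $K$ is a large field and $\cM$ is a class with
  $\cR_K\subseteq\cM\subseteq\cR$, then
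  $m_n(\cM)=2^{(1/4+o(1))n^3}$.
\end{thm}

\begin{thm}\label{thm:excluded}
  If $K$ is a large field and $\cM$ is a class with
  $\cR_K\subseteq\cM\subseteq\cR$, then
  $x_n(\cM)=2^{(1/2+o(1))n^3}$.  The lower bound is attained by sparse
  paving matroids that are not representable over any field.
\end{thm}

\begin{cor}\label{cor:fractal}
  The class $\cR$ is strongly fractal, as is $\cR_{K'}$ for every
  field $K'$ that has a large subfield.  In particular, the
  real-representable matroids and the complex-representable matroids
  form strongly fractal classes.
\end{cor}

Both theorems follow from the next result, which we prove in Sections
\ref{sec:deform} and \ref{sec:random}.

\begin{thm}\label{thm:supply}
  Fix a large field $K$ and a real number $\varepsilon>0$.  For each
  sufficiently large $n$, there is an integer $r$ with
  $2\leq r\leq n-2$ for which
  \begin{enumerate}
  \item at least $2^{(1/4-\varepsilon)n^3}$ of the $r$-sparse
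    hypergraphs $\cA$ on $[n]$ have $M(\cA)\in\cR_K$, and
  \item at least $2^{(1/2-\varepsilon)n^3}$ of the $r$-sparse
    hypergraphs $\cA$ on $[n]$ have $M(\cA_e)\in\cR_K$ and
    $M(\cA^e)\in\cR_K$ for all $e\in[n]$.
  \end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:members} and \ref{thm:excluded}]
  At most $n!=2^{o(n^3)}$ matroids on $[n]$ are isomorphic to a given
  one, so it suffices to count matroids on $[n]$.  Theorem
  \ref{thm:members} then follows from Theorem \ref{thm:nelson} and
  part (1) of Theorem \ref{thm:supply}.

  Take $\varepsilon<1/4$.  By Theorem \ref{thm:nelson}, all but at
  most $2^{n^3/4}$ of the hypergraphs in part (2) of Theorem
  \ref{thm:supply} give matroids that are not in $\cR$.  By Lemma
  \ref{lem:halves}, those matroids are excluded minors for $\cM$.
  This proves the lower bound in Theorem \ref{thm:excluded}.

  A matroid $M$ on $[n]$ is determined by $M\del n$, by $M/n$, and by
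  the rank of the element $n$.  If $M$ is an excluded minor for $\cM$,
  then both minors are representable.  Thus,
  $x_n(\cM)\leq 2\cdot 2^{(n-1)^3/2}$ for $n\geq 13$.
\end{proof}

\section{Relaxations and first-order deformations}\label{sec:deform}

In this section, we define one $r$-sparse hypergraph $\cH$ of the type
in Example \ref{ex:curve}, and we give a condition on a subset $\cA$
of $\cH$ that makes $M(\cA)$ representable.  For the rest of the
paper, $K$ is a large field, $L$ is a multiple of $4$ with $L\geq 32$,
and $E=[n]$ with $n\geq 3L$.

Set $g=\lfloor n/L\rfloor-1$.  Partition $E$ into \emph{blocks}
$E_0,E_1,\ldots,E_g$ with $|E_k|=L$ for $k\in[g]$, so
$L\leq|E_0|<2L$.  Set $h=\lfloor|E_0|/2\rfloor$.  Give each element
$e$ an integer \emph{label} $\omega(e)$ so that
\begin{itemize}
\item for $k\in[g]$, the map $\omega$ is a bijection from $E_k$ onto
  $[L]$, and
\item the labels on $E_0$ are $\pm1,\pm2,\ldots,\pm h$, along with $0$
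  if $|E_0|$ is odd.
\end{itemize}
Set $r_0=2\lfloor h/2\rfloor$ and $\sigma_0=0$; for $k\in[g]$, set
$r_k=L/2$ and $\sigma_k=L(L+1)/4$.  Let $\cC_k$ be the set of
$r_k$-subsets of $E_k$ whose labels add to $\sigma_k$.  Set
$r=r_0+r_1+\cdots+r_g$ and
$$\cH=\{B\subseteq E\,:\,B\cap E_k\in\cC_k\text{ for all }k
\text{ with }0\leq k\leq g\}.$$ If two members of $\cH$ differed by
exchanging one element for another, then those two elements would be
in the same block and have the same label.  Thus, $\cH$ and all of its
subsets are $r$-sparse.

Let $F$ be the field obtained from $K$ by adjoining independent
indeterminates $y_k$ and $z_k$ for $0\leq k\leq g$.  For $e\in E_k$,
set $\theta_e=y_kz_k^{\omega(e)}$.  For $B\in\cH$ and $a\in E_k$, set
$$u_a(B)=\prod_{e\in B\cap E_k}(\theta_a-\theta_e)
\quad\text{and}\quad v_a(B)=
\begin{cases}
  \displaystyle\prod_{e\in (B\cap E_k)-a}(\theta_a-\theta_e)^{-1},
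  & \text{if } a\in B,\\
  0, & \text{if } a\notin B.
\end{cases}$$ In Section \ref{sec:random}, we need only two properties
of these elements of $F$:
\begin{itemize}
\item[(P1)] for $a\in E_k$, both $u_a(B)$ and $v_a(B)$ depend only on
  $B\cap E_k$, and
\item[(P2)] $u_a(B)\ne0$ if and only if $a\notin B$, while
  $v_a(B)\ne0$ if and only if $a\in B$.
\end{itemize}
Let $u(B)$ and $v(B)$ be the column vectors in $F^E$ with these
entries, and set
$$\Phi(B)=u(B)\,v(B)^{\mathsf T}.$$
This $E\times E$ matrix has rank one, and its support is
$(E-B)\times B$.

\begin{dfn}\label{def:free}
  A subset $\cA$ of $\cH$ is \emph{free} if the matrices $\Phi(A)$,
  for $A\in\cA$, are linearly independent over $F$, and their span
  contains no matrix $\Phi(B)$ with $B\in\cH-\cA$.
\end{dfn}

\begin{thm}\label{thm:free}
  If $\cA$ is a free subset of $\cH$, then $M(\cA)\in\cR_K$.
\end{thm}

This theorem follows from the next lemma and a derivative computation.
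The lemma is the only place where we need more of $K$ than that it is
infinite.  Given a matrix $P$, we write $dp_B$ for the differential of
$p_B$ at $P$; it is a linear form on the space of $r\times E$
matrices.

\begin{lemma}\label{lem:deform}
  Let $P$ be an $r\times E$ matrix over $K$, and let $\cA$ be a set of
  $r$-subsets $A$ of $E$, each with $p_A(P)=0$.  Assume that the forms
  $dp_A$, for $A\in\cA$, are linearly independent, and that their span
  contains no form $dp_B$ with $p_B(P)=0$ and $B\notin\cA$.  There is
  a matrix $X$ over $K$ for which $p_B(X)=0$ if and only if $B\in\cA$.
\end{lemma}

\begin{proof}
  Let $W$ be the common kernel of the forms $dp_A$ with $A\in\cA$.  If
  $p_B(P)=0$ and $B\notin\cA$, then $dp_B$ is not identically zero on
  $W$.  Since $K$ is infinite, some $Y_1\in W$ has $dp_B(Y_1)\ne0$ for
  all such sets $B$.

  We choose matrices $Y_2,Y_3,\ldots$ over $K$ so that the series
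  $$X=P+\tau Y_1+\tau^2Y_2+\cdots$$
  has $p_A(X)=0$ for all $A\in\cA$.  The coefficients of $1$ and
  $\tau$ in $p_A(X)$ are already zero.  For $i\geq2$, the coefficient
  of $\tau^i$ is $dp_A(Y_i)$ plus a quantity that is determined by
  $Y_1,\ldots,Y_{i-1}$.  The forms $dp_A$ are independent, so some
  $Y_i$ makes these coefficients zero for all $A\in\cA$.

  If $B\notin\cA$, then either the constant term $p_B(P)$ of $p_B(X)$
  or the coefficient $dp_B(Y_1)$ of $\tau$ is nonzero.  Thus, the
  required equations and inequations have a solution in $K((\tau))$,
  and so have one in $K$.
\end{proof}

\begin{ex:curve2}
  For $a,b\in E$, let $P^{ab}$ be the matrix whose column $b$ is
  column $a$ of $P$ and whose other columns are zero.  Let $B$ be an
  $r$-set with $\prod_{e\in B}t_e=c$.  If $b\notin B$, then
  $dp_B(P^{ab})=0$.  If $b\in B$, then $dp_B(P^{ab})$ is the
  determinant that results from $p_B(P)$ on replacing $t_b$ by $t_a$.
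  By equation (\ref{eq:det}), this is
  \begin{equation}\label{eq:deriv}
    V_B\cdot\Bigl(c-\frac{c\,t_a}{t_b}\Bigr)
    \prod_{e\in B-b}\frac{t_a-t_e}{t_b-t_e}
    \ =\ -\frac{c\,V_B}{t_b}\cdot
    \frac{\prod_{e\in B}(t_a-t_e)}{\prod_{e\in B-b}(t_b-t_e)}.
  \end{equation}
  The formula includes the case $a\in B$, in which the value is zero.
\end{ex:curve2}

\begin{proof}[Proof of Theorem \ref{thm:free}]
  Let $T$ be another indeterminate.  We apply Example \ref{ex:curve}
  over $F(T)$, with
  $$t_e=T^k\theta_e\ \text{ for } e\in E_k,\qquad
  c_k=T^{kr_k}y_k^{r_k}z_k^{\sigma_k},\qquad c=c_0c_1\cdots c_g.$$
  Comparing the exponents of each $y_k$ and $z_k$ shows that an
  $r$-set $B$ has $\prod_{e\in B}t_e=c$ if and only if $B\in\cH$.  In
  that case, $\prod_{e\in B\cap E_k}t_e=c_k$ for each $k$.  Below,
  $O(T)$ stands for a rational function in $T$ over $F$ that vanishes
  at $T=0$.

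  \begin{sublemma}\label{sub:limit}
    For $a,b\in E$, there is a nonzero element $\kappa_{ab}$ of $F(T)$
    so that, for all $B\in\cH$,
    $$dp_B(P^{ab})=V_B\,\kappa_{ab}\,u_a(B)\,v_b(B)\,\bigl(1+O(T)\bigr).$$
  \end{sublemma}

  Both sides are zero if $b\notin B$, so assume that $b\in B$.  Say
  $a\in E_k$ and $b\in E_l$.  For $e\in E_j$, the difference $t_a-t_e$
  is $t_a(1+O(T))$ if $j>k$, and it is $-t_e(1+O(T))$ if $j<k$.  Thus,
  $$\prod_{e\in B-E_k}(t_a-t_e)=\gamma_a\bigl(1+O(T)\bigr)
  \quad\text{where}\quad
  \gamma_a=\prod_{j>k}t_a^{r_j}\prod_{j<k}(-1)^{r_j}c_j.$$ Note that
  $\gamma_a$ does not depend on $B$.  Define $\gamma_b$ in the same
  way.  Including the factors from the blocks $E_k$ and $E_l$ gives
  \begin{align*}
    \prod_{e\in B}(t_a-t_e)&=T^{kr_k}\,\gamma_a\,u_a(B)\bigl(1+O(T)\bigr),\\
    \prod_{e\in B-b}(t_b-t_e)&=T^{l(r_l-1)}\,\gamma_b\,v_b(B)^{-1}
                               \bigl(1+O(T)\bigr).
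  \end{align*}
  Now \ref{sub:limit} follows from equation (\ref{eq:deriv}), with
  $\kappa_{ab}=-c\,\gamma_aT^{kr_k-l(r_l-1)}/(t_b\gamma_b)$.

  Let $\cA'$ be either $\cA$ or $\cA\cup\{B\}$ for some $B\in\cH-\cA$.
  Consider the matrix with a row for each $A\in\cA'$, a column for
  each pair $(a,b)$, and entries $dp_A(P^{ab})$.  Divide row $A$ by
  $V_A$, divide column $(a,b)$ by $\kappa_{ab}$, and then set $T=0$.
  By \ref{sub:limit}, the resulting rows are the matrices $\Phi(A)$,
  which are independent since $\cA$ is free.  Therefore the original
  matrix has a nonzero $|\cA'|\times|\cA'|$ minor.  Choose one such
  minor for each $\cA'$.

  The chosen minors, the differences $t_e-t_{e'}$ with $e\ne e'$, and
  the determinants $p_B(P)$ with $B\notin\cH$ are finitely many
  nonzero Laurent polynomials over $K$ in $T$ and the indeterminates
  $y_k$ and $z_k$.  Since $K$ is infinite, we can give the
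  indeterminates nonzero values in $K$ at which none of them vanishes.
  The resulting matrix $P$ over $K$ has $p_B(P)=0$ precisely when
  $B\in\cH$, and it satisfies the hypotheses of Lemma
  \ref{lem:deform}.  The matrix $X$ given by that lemma represents
  $M(\cA)$.
\end{proof}

\section{Random hyperedges}\label{sec:random}

We show that almost $n^2/4$ random members of $\cH$ form a free set,
and we then deduce Theorem \ref{thm:supply}.  In this section, $L$ is
fixed and $n$ tends to infinity; all implied constants depend only on
$L$.  We begin with the properties of the blocks that we need.  By
property (P1), for $a\in E_k$ we may regard $u_a$ and $v_a$ as
functions on $\cC_k$.  The sets $\cC_k$ with $k\in[g]$ all have the
same size, which we denote by $q$.

\begin{lemma}\label{lem:block}
  For $k\in[g]$, the following assertions hold:
  \begin{enumerate}
  \item $2^L/L^4\leq q\leq 2^L$,
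  \item each element of $E_k$ is in exactly half of the sets in
    $\cC_k$, and
  \item there are subsets $J_k$ and $J'_k$ of $E_k$, each of size at
    least $L/2-3$, for which the constant function $1$, the functions
    $u_a$ with $a\in J_k$, and the functions $v_b$ with $b\in J'_k$
    are linearly independent on $\cC_k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Identify $E_k$ with $[L]$ by its labels.  If $S$ and $S'$ are
  $(L/4)$-subsets of $[L/2]$ with the same sum, then
  $S\cup\{L+1-i\,:\,i\in S'\}$ is in $\cC_k$.  There are at least
  $2^{L/2}/L$ such subsets of $[L/2]$ and at most $L^2$ possible sums,
  so the Cauchy--Schwarz inequality gives at least $2^L/L^4$ pairs
  $(S,S')$.  This proves part (1).  Part (2) holds since $\cC_k$ is
  closed under taking complements in $E_k$.

  For part (3), consider the member
  $$C_0=\{2,4,\ldots,L/2\}\cup\{L/2+1,L/2+3,\ldots,L-1\}$$
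  of $\cC_k$, and set $J=\{5,6,\ldots,L\}-\{L/2+1\}$.  For $j\in J$,
  exactly one of $j-1$ and $j$ is in $C_0$.  Exchanging that element
  for the other changes the sum by $\pm1$, and we can restore the sum
  by replacing $2$ by either $1$ or $3$.  This gives a set
  $C_j\in\cC_k$ for which the largest element of the symmetric
  difference $C_j\triangle C_0$ is $j$.

  Set $J_k=J\cap C_0$ and $J'_k=J-C_0$, so $|J_k|=L/2-3$ and
  $|J'_k|=L/2-2$.  Let $\varphi_j$ be $u_j$ if $j\in J_k$, and $v_j$
  if $j\in J'_k$.  By property (P2), we have $\varphi_j(C)\ne0$ if and
  only if $j\in C\triangle C_0$.  Thus, $\varphi_j(C_j)\ne0$, while
  $\varphi_j(C_i)=0$ for all $i\in J\cup\{0\}$ with $i<j$.  The values
  of $1$ and the functions $\varphi_j$ on these sets therefore form a
  triangular matrix with nonzero diagonal.
\end{proof}

The block $E_0$ is present only so that we can treat every value of
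$n$.  All that we need of it is the following balance property.

\begin{lemma}\label{lem:special}
  There is a probability distribution on $\cC_0$ for which each
  element of $E_0$ is in the random set with probability between
  $1/2-4/L$ and $1/2+4/L$.
\end{lemma}

\begin{proof}
  Identify $E_0$ with its set of labels and put
  $f=\lfloor h/2\rfloor$.  Note that $h\geq L/2$.  A set of the
  \emph{first type} is the union of $f$ pairs $\{i,-i\}$, chosen
  uniformly from the $h$ such pairs.  It is in $\cC_0$, and it
  contains each nonzero label with probability $f/h$, which is within
  $1/L$ of $1/2$.  This suffices if $|E_0|$ is even.

  Assume that $|E_0|$ is odd.  A set of the \emph{second type}
  consists of $0$, one of the triples $\{1,2,-3\}$ and $\{-1,-2,3\}$,
  and $f-2$ of the pairs $\{i,-i\}$ with $4\leq i\leq h$, with all
  choices made uniformly.  It too is in $\cC_0$.  It contains each
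  nonzero label with probability $1/2$ or $(f-2)/(h-3)$, and the
  latter differs from $1/2$ by at most $1/(h-3)\leq 4/L$.  Use each
  type with probability $1/2$; then $0$ is also in the set with
  probability $1/2$.
\end{proof}

For a subset $I$ of $[g]$, let $E_I$ be the union of the blocks $E_k$
with $k\in I$.  For $B\in\cH$, let $\Psi_I(B)$ be the vector that
lists those entries $u_a(B)v_b(B)$ of $\Phi(B)$ for which $a\in J_k$
and $b\in J'_l$ for distinct $k,l\in I$.  It depends only on
$B\cap E_I$.  If $|I|=\mu$, then its length $D$ satisfies
\begin{equation}\label{eq:length}
  D\geq\mu(\mu-1)(L/2-3)^2.
\end{equation}
The proof of the next lemma is a version of the footprint bound; see
Geil and H\o holdt \cite{gh}.

\begin{lemma}\label{lem:footprint}
  Assume that $|I|=\mu\geq2$, and that the sets $B\cap E_k$, for
  $k\in I$, are chosen independently and uniformly from $\cC_k$.  If
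  $W$ is a subspace of $F^D$ of codimension at least $d$, then
  $$\Pr\bigl(\Psi_I(B)\in W\bigr)\leq\bigl(1-4^{-L}\bigr)^{d/(2\mu L^2)}.$$
\end{lemma}

\begin{proof}
  For each $k\in I$, extend the functions in part (3) of Lemma
  \ref{lem:block} to a basis $w_{k,0},w_{k,1},\ldots,w_{k,q-1}$ of the
  space of $F$-valued functions on $\cC_k$, with $w_{k,0}=1$.  The
  products $w_\alpha=\prod_{k\in I}w_{k,\alpha_k}$, for
  $\alpha\in\{0,1,\ldots,q-1\}^I$, form a basis of the space of
  functions on $\prod_{k\in I}\cC_k$.  Let $\supp\alpha$ be the set of
  all $k$ with $\alpha_k\ne0$.  Order the indices $\alpha$ first by
  $|\supp\alpha|$ and then lexicographically.  The \emph{leading
    index} of a nonzero function is the greatest index that occurs in
  its expansion.  The number of distinct leading indices in a space of
  functions equals the dimension of that space.

  Let $Z$ be the set of points of $\prod_{k\in I}\cC_k$ at which
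  $\Psi_I$ is in $W$.  The entries of $\Psi_I$ are distinct basis
  functions $w_\alpha$ with $|\supp\alpha|=2$.  Thus, the linear forms
  that vanish on $W$ give a space of linear combinations of these
  entries that has dimension at least $d$ and whose members vanish on
  $Z$.  This space has at least $d$ leading indices.  Each $k\in I$ is
  in the support of at most $\mu L^2$ of them, so a greedy choice
  gives functions $Q_1,\ldots,Q_\nu$ in the space, with
  $\nu\geq d/(2\mu L^2)$, whose leading indices
  $\alpha^1,\ldots,\alpha^\nu$ have pairwise disjoint supports.

  Let $\beta$ be an index that agrees with some $\alpha^i$ on
  $\supp\alpha^i$.  Write $\beta=\alpha^i+\gamma$, so $\gamma$ is zero
  on $\supp\alpha^i$.  We claim that $Q_iw_\gamma$ has leading index
  $\beta$.  We have $w_{\alpha^i}w_\gamma=w_\beta$.  Let $\alpha$ be
  any other index that occurs in $Q_i$, so $\alpha<\alpha^i$ and
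  $|\supp\alpha|=2$.  If $\supp\alpha$ and $\supp\gamma$ are disjoint,
  then $w_\alpha w_\gamma=w_{\alpha+\gamma}$ and
  $\alpha+\gamma<\beta$.  Otherwise, $w_\alpha w_\gamma$ depends on
  fewer than $|\supp\beta|$ coordinates, so every index in its
  expansion has smaller support than $\beta$.  This proves the claim.

  The functions that vanish on $Z$ form a space of dimension
  $q^\mu-|Z|$.  By the claim, each index $\beta$ as above is a leading
  index in that space.  Since the supports of
  $\alpha^1,\ldots,\alpha^\nu$ are disjoint pairs, exactly
  $q^\mu(1-q^{-2})^\nu$ indices are not of that form.  Thus,
  $|Z|\leq q^\mu(1-q^{-2})^\nu$, and the result follows since
  $q\leq2^L$.
\end{proof}

In the next theorem, we allow the hyperedges to be prescribed on two
blocks.  That is what lets us apply it to the halves of a random
hypergraph.

\begin{thm}\label{thm:random}
  Fix $j$ with $0\leq j\leq g$, and let $N\leq(1/4-4/L)n^2$.  Let
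  $B_1,\ldots,B_N$ be random members of $\cH$ for which the sets
  $B_i\cap(E_0\cup E_j)$ are prescribed, and the sets $B_i\cap E_k$,
  for $i\in[N]$ and $k\in[g]-\{j\}$, are chosen independently and
  uniformly from $\cC_k$.  With probability $1-e^{-\Omega(n)}$, the
  sets $B_1,\ldots,B_N$ are distinct and form a free subset of $\cH$.
\end{thm}

\begin{proof}
  Set $s=\lceil n^{1/2}\rceil$.  Choose disjoint subsets $I$ and $I'$
  of $[g]-\{j\}$ with $|I'|=\lceil n^{3/4}\rceil$ and
  $|I|=\mu=g-1-|I'|$.  Thus, $\mu=(1-o(1))n/L$ and $\mu\leq n/L$.  Fix
  an element $a_k$ in each block $E_k$.  By property (P2) and part (2)
  of Lemma \ref{lem:block}, for $k\in I\cup I'$ the random variable
  $u_{a_k}(B_i)$ is zero with probability exactly $1/2$.  Therefore it
  takes any given value with probability at most $1/2$.  The same is
  true of $v_{a_k}(B_i)$.

  \begin{sublemma}\label{sub:indep}
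    With probability $1-e^{-\Omega(n)}$, the vectors
    $\Psi_I(B_1),\ldots,\Psi_I(B_N)$ are linearly independent.
  \end{sublemma}

  By inequality (\ref{eq:length}), we have
  $D\geq(1-o(1))(1/2-3/L)^2n^2$, so $D\geq(1/4-3/L)n^2$ for large $n$.
  The span of $\Psi_I(B_1),\ldots,\Psi_I(B_{i-1})$ then has
  codimension at least $n^2/L$.  By Lemma \ref{lem:footprint}, it
  contains $\Psi_I(B_i)$ with probability at most
  $(1-4^{-L})^{n/(2L^2)}$.  Summing over $i$ proves \ref{sub:indep}.

  Let $\bar u(B)$ and $\bar v(B)$ be the restrictions of $u(B)$ and
  $v(B)$ to the coordinates $a_k$ with $k\in I$.

  \begin{sublemma}\label{sub:few}
    With probability $1-e^{-\Omega(n)}$, for every $S\subseteq[N]$
    with $|S|\leq s$, the vectors $\bar u(B_i)$ with $i\in S$ are
    linearly independent, as are the vectors $\bar v(B_i)$ with
    $i\in S$.
  \end{sublemma}

  In a given subspace of dimension less than $s$, some fixed set of
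  fewer than $s$ coordinates determines all of the others.  The $\mu$
  entries of $\bar u(B_i)$ are independent random variables, so
  $\bar u(B_i)$ is in that subspace with probability at most
  $2^{s-\mu}$.  There are at most $n^{2s+2}$ ways to choose $i$ and
  fewer than $s$ other indices, and
  $n^{2s+2}2^{s-\mu}=e^{-\Omega(n)}$.  The same argument applies to
  $\bar v$, so \ref{sub:few} holds.

  The events in \ref{sub:indep} and \ref{sub:few} depend only on the
  sets $B_i\cap E_I$.  Fix values of these sets for which both events
  occur.  By \ref{sub:indep}, the matrices $\Phi(B_i)$ are linearly
  independent, and, in particular, the sets $B_i$ are distinct.  Fix
  $B\in\cH$.  We bound the probability that $B$ is none of the sets
  $B_i$ and yet, for some $\lambda_1,\ldots,\lambda_N$ in $F$,
  \begin{equation}\label{eq:relation}
    \Phi(B)=\sum_{i=1}^N\lambda_i\Phi(B_i).
  \end{equation}
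  This equation implies that $\Psi_I(B)=\sum_i\lambda_i\Psi_I(B_i)$.
  If the latter has no solution, then there is nothing to prove.
  Otherwise, by \ref{sub:indep}, its solution is unique, and it is
  determined by $B$ and the sets that we have fixed.  Let $S$ be the
  set of all $i$ with $\lambda_i\ne0$.

  First assume that $|S|\leq s$.  By \ref{sub:few}, the right side of
  equation (\ref{eq:relation}) is a matrix of rank $|S|$.  The left
  side has rank one, so if the equation holds, then $S=\{i\}$ for some
  $i$.  In that case, $\Phi(B)$ and $\Phi(B_i)$ have the same support,
  so $B=B_i$.

  Now assume that $|S|>s$, and fix an $s$-subset $S_0$ of $S$.  For
  each $k\in I'$, row $a_k$ of equation (\ref{eq:relation}) gives
  $$u_{a_k}(B)\,\bar v(B)=\sum_{i\in S}\lambda_i\,u_{a_k}(B_i)\,\bar v(B_i).$$
  The only random quantities here are the scalars $u_{a_k}(B_i)$,
  which, for $i\in S$ and $k\in I'$, are mutually independent.  By
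  \ref{sub:few}, once those with $i\notin S_0$ are known, the equation
  holds for at most one choice of those with $i\in S_0$.  Thus, it
  holds with probability at most $2^{-s}$, independently for each
  $k\in I'$.  Therefore equation (\ref{eq:relation}) holds with
  probability at most $2^{-s|I'|}\leq2^{-n^{5/4}}$.

  Summing this bound over the at most $2^n$ sets $B$ in $\cH$
  completes the proof.
\end{proof}

We can now count the hypergraphs in Theorem \ref{thm:supply}.

\begin{proof}[Proof of Theorem \ref{thm:supply}]
  Choose $B_1,\ldots,B_N$ independently from $\cH$, as follows: the
  intersections of $B_i$ with the blocks are independent, that with
  $E_0$ has the distribution in Lemma \ref{lem:special}, and that with
  $E_k$, for $k\in[g]$, is uniform on $\cC_k$.  Set
  $\cA=\{B_1,\ldots,B_N\}$.

  Any given $N$-element subset of $\cH$ equals $\cA$ with probability
  at most $N!\,q^{-gN}$.  Thus, if, with probability at least $1/2$,
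  the sets $B_i$ are distinct and $\cA$ has some property, then at
  least $q^{gN}/(2\cdot N!)$ subsets of $\cH$ have that property.  For
  $N\leq n^2$, part (1) of Lemma \ref{lem:block} and the inequality
  $gL\geq n-2L$ give
  \begin{equation}\label{eq:count}
    \log\frac{q^{gN}}{2\cdot N!}\geq
    \Bigl(1-\frac{4\log L}{L}\Bigr)\,nN-O(n^2\log n).
  \end{equation}

  For part (1), take $N=\lfloor(1/4-4/L)n^2\rfloor$.  Condition on the
  sets $B_i\cap E_0$ and apply Theorem \ref{thm:random} with $j=0$.
  With probability $1-o(1)$, the sets $B_i$ are distinct and $\cA$ is
  free, so $M(\cA)\in\cR_K$ by Theorem \ref{thm:free}.  Part (1)
  follows from inequality (\ref{eq:count}) if $L$ is large enough in
  terms of $\varepsilon$.

  For part (2), take $N=\lfloor(1/2-14/L)n^2\rfloor$.  Fix $e\in E$,
  say $e\in E_j$.  By Lemmas \ref{lem:block} and \ref{lem:special},
  each of the two index sets
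  $$\{i\,:\,e\in B_i\}\qquad\text{and}\qquad\{i\,:\,e\notin B_i\}$$
  has expected size at most $(1/2+4/L)N\leq(1/4-5/L)n^2$.  By
  Hoeffding's inequality, with probability $1-e^{-\Omega(n^2)}$ both
  have size at most $(1/4-4/L)n^2$.  These index sets are determined
  by the sets $B_i\cap(E_0\cup E_j)$.  Condition on those sets, and
  apply Theorem \ref{thm:random} to each index set.  It follows that,
  with probability $1-e^{-\Omega(n)}$, the sets $B_i$ within each
  index set are distinct, and both $\cA_e$ and $\cA^e$ are free.

  With probability $1-o(1)$, this holds for all $n$ choices of $e$ at
  once.  In that case, all $N$ of the sets $B_i$ are distinct, since
  equal sets would be in the same half, and Theorem \ref{thm:free}
  gives $M(\cA_e)\in\cR_K$ and $M(\cA^e)\in\cR_K$ for all $e\in E$.
  Part (2) follows from inequality (\ref{eq:count}), again for $L$
  large enough in terms of $\varepsilon$.
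\end{proof}

\end{document}
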